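\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the isoperimetric inequality for surfaces]{A short proof of the optimal isoperimetric inequality for surfaces in Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze proved that in a Cartan-Hadamard manifold with sectional curvatures at most $-\kappa\le 0$, closed integral $2$-currents and flat chains mod $2$ of any codimension satisfy the isoperimetric inequality of the $3$-dimensional model space. We give a short proof. We minimise a functional on $3$-chains which charges both for the mass of the chain and for the part of the given cycle that it leaves unfilled. A smooth radial variation then shows that nothing is left unfilled. The proof needs no curvature flow, no regularity theory and no earlier isoperimetric inequality. We also recover the characterisation of equality.
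\end{abstract}

\maketitle

\section{Introduction}

Among domains in $\R^{m+1}$ with given boundary area, round balls have the largest volume. Almgren \cite{Almgren} showed that additional ambient dimensions do not change the bound: a closed $m$-dimensional surface in $\R^n$ can be filled with no more volume than a round $m$-sphere of the same area.

For $\kappa\ge0$, let $\CH(n,-\kappa)$ be the class of complete, simply connected Riemannian $n$-manifolds with sectional curvatures at most $-\kappa$. Its member of constant curvature $-\kappa$ is called the model space. According to the Cartan-Hadamard conjecture, domains in any such manifold satisfy the isoperimetric inequality of the model space. The classical cases are due to Weil \cite{Weil} and Bol \cite{Bol} for $n=2$, Kleiner \cite{Kleiner} for $n=3$, and Croke \cite{Croke} for $n=4$, $\kappa=0$. Among recent preprints, Chen-Ghomi-Wang \cite{CGW} treat $n\le9$, $\kappa=0$, while OpenAI \cite{OAIdomains} and Agnoletto-Da~Silva-Nardulli-Resende \cite{ADNR} treat the general case.

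In higher codimension, OpenAI \cite{OAIfillings} and Lytchak \cite{Lytchak} have extended Almgren's inequality to integral cycles in CAT(0) spaces. Their theorems include neither the sharper bound for $\kappa>0$ nor chains mod $2$. For surfaces, both are part of an earlier theorem of Schulze, of which this article gives a short proof.

Throughout, \emph{chain} means either integral current, or flat chain mod $2$ with finite mass and finite boundary mass. The arguments are the same for both. Chains have compact support, a \emph{cycle} is a chain without boundary, and $\bfM$ denotes mass.

\begin{theorem}[{Schulze \cite[Theorem 1.2]{Schulze}}]\label{thm:main}
Let $\Sigma$ be a $2$-cycle in $(M,g)\in\CH(n,-\kappa)$, where $\kappa\ge0$ and $n\ge3$, and let $S$ have least mass among $3$-chains with boundary $\Sigma$. If $B$ is a closed geodesic ball of volume $\bfM[S]$ in the $3$-dimensional model space, then
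\begin{equation}\label{eq:main}
\bfM[\Sigma]\ge\ch^2(\partial B).
\end{equation}
\end{theorem}

Our conventions lose no generality. The inequality is trivial if $\bfM[\Sigma]=\infty$. A minimiser among all fillings of finite mass has compact support, since radial projection onto a ball containing $\spt\Sigma$ is strictly contracting outside that ball.

The method also gives the case of equality.

\begin{theorem}[{Schulze \cite[Theorem 1.3]{Schulze}}]\label{thm:equality}
Suppose that $\Sigma\ne0$ and that \eqref{eq:main} is an equality. Then $S=F_\#\cur{B}$ for a smooth distance preserving embedding $F:B\to M$. In particular, $S$ is a totally geodesic copy of $B$ and $\Sigma$ is a smooth, totally umbilic sphere of multiplicity one, whose mean curvature vector is the image under $DF$ of that of $\partial B$.
\end{theorem}

Let $\sn(r)=\sinh(\sqrt\kappa\,r)/\sqrt\kappa$, with $\sn(r)=r$ if $\kappa=0$. A sphere of radius $\rho$ in the $3$-dimensional model space has area $A=4\pi\sn^2(\rho)$ and mean curvature $h(A)=2\sn'(\rho)/\sn(\rho)$. Let $f(A)$ be the volume it encloses. Then $f$ is an increasing homeomorphism of $[0,\infty)$, and for $A>0$
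\begin{equation}\label{eq:model}
f'(A)=\frac1{h(A)},\qquad \frac14\,h(A)^2A=4\pi+\kappa A .
\end{equation}
In this notation \eqref{eq:main} reads $\bfM[S]\le f(\bfM[\Sigma])$.

The constant in Theorem \ref{thm:main} comes from one estimate. For $p\in M$ and $\eps>0$ set
\[
U(r)=\int_0^r\sn(t)\,dt,\qquad u_p=U(d(p,\cdot)),\qquad X_{p,\eps}=\nabla\log(u_p+\eps).
\]
As $U$ is even and analytic, $u_p$ and $X_{p,\eps}$ are smooth on all of $M$. For a $2$-chain $Z$ we write $\mu_Z$ for its mass measure, $\Div_Z$ for the divergence along its tangent planes, and $\perp$ for the projection normal to them.

\begin{proposition}\label{prop:willmore}
Let $Z$ be a $2$-chain in $M\in\CH(n,-\kappa)$. For $\mu_Z$-almost every $p$,
\begin{equation}\label{eq:willmore}
\liminf_{\eps\to0}\int\Big(\Div_ZX_{p,\eps}-|X_{p,\eps}^\perp|^2\Big)\,d\mu_Z\ \ge\ 4\pi+\kappa\,\bfM[Z].
\end{equation}
\end{proposition}

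On a closed smooth surface with mean curvature vector $\bfH$, the left side is at most $\frac14\int|\bfH|^2$. So \eqref{eq:willmore} is a dual form of the Willmore estimate \cite[Theorem 1.4]{Schulze}, which in Euclidean space goes back to Li-Yau \cite{LiYau} and Simon \cite{Simon}. The fields $X_{p,\eps}$ are smooth substitutes for the truncated fields of Simon and Schulze. The function $\log(u_p+\eps)$ and its Hessian bound also occur, with other parameters, in \cite[\S2]{OAIdomains}.

The idea of the proof of Theorem \ref{thm:main} is to allow incomplete fillings. For $0<\lambda<1$ we minimise
\begin{equation}\label{eq:functional}
E(Q)=\lambda\,\bfM[Q]+f\big(\bfM[\Sigma-\partial Q]\big)
\end{equation}
over all $3$-chains $Q$ in a large ball. If the remainder $Z=\Sigma-\partial Q$ of a minimiser had mass $A>0$, then under inward variations it would behave like a surface with mean curvature at most $\lambda h(A)$. Proposition \ref{prop:willmore} rules this out. Hence $Q$ fills $\Sigma$, and $E(Q)\le E(0)$ is the isoperimetric inequality, up to the factor $\lambda$.

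To our knowledge, the only earlier proof of the full theorem is that of \cite{Schulze}. It follows an isoperimetric difference along the elliptic regularisation of a Brakke flow, and uses Almgren's interior regularity theorem and unique continuation. Our argument is closer to the proofs for $\kappa=0$ and integer coefficients in \cite[Proposition 3.2]{OAIfillings} and \cite[\S\S3--6]{Lytchak}. It shares with them Almgren's strategy of bounding the mean curvature of an extremal cycle, and the use of radial contractions for this purpose appears there.

The main simplification lies in how that cycle is found. In \cite{OAIfillings} it maximises filling volume minus a power of mass, which requires a cone inequality and Wenger's theorem \cite{Wenger} on the weak continuity of filling volume. In \cite{Lytchak} it comes from Ekeland's principle for the filling distance. Compactness of its support is then deduced from the optimal inequality for curves and a non-optimal one for surfaces. (Both papers allow singular spaces and the second allows non-proper ones, which we do not.) The functional \eqref{eq:functional} is a nonlinear version of the one defining the flat norm. Minimising it yields the same type of inequality as Ekeland's principle, but $E$ involves only masses. The direct method therefore applies at once, and the minimiser is itself the required filling. In addition, the fields $X_{p,\eps}$ handle every $\kappa$ in one computation, without truncation or rescaling.

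\medskip
{\bf Structure of the paper.} In \S\ref{sec:penalised} we minimise $E$. In \S\ref{sec:variation} we vary the remainder and prove Theorem \ref{thm:main}. Proposition \ref{prop:willmore} is proved in \S\ref{sec:willmore}, and Theorem \ref{thm:equality} in \S\ref{sec:equality}. The appendix states the textbook facts that we use, labelled (C1)--(C4) and (G1), (G2).

\section{A penalised filling problem}\label{sec:penalised}

\begin{lemma}\label{lem:existence}
Let $K$ be a closed geodesic ball containing $\spt\Sigma$ and let $\lambda>0$. There is a $3$-chain $Q$ in $K$ such that $\lambda\bfM[Q]\le f(\bfM[\Sigma])$ and the cycle $Z=\Sigma-\partial Q$ satisfies
\begin{equation}\label{eq:minimal}
f(\bfM[Z])\le f(\bfM[Z+\partial R])+\lambda\,\bfM[R]\qquad\text{for all $3$-chains $R$ in $K$.}
\end{equation}
\end{lemma}

\begin{proof}
Take a minimising sequence $Q_j$ for $E$ among $3$-chains in $K$, with $E(Q_j)\le E(0)=f(\bfM[\Sigma])$. Then $\lambda\bfM[Q_j]\le E(0)$ and $\bfM[\Sigma-\partial Q_j]\le\bfM[\Sigma]$, so $\bfM[\partial Q_j]\le2\bfM[\Sigma]$. By compactness and lower semicontinuity of mass (C2), a subsequence converges to a minimiser $Q$. The first assertion follows from $E(Q)\le E(0)$. The second follows from $E(Q)\le E(Q-R)$ and $\bfM[Q-R]\le\bfM[Q]+\bfM[R]$.
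\end{proof}

\section{The first variation calculation}\label{sec:variation}

\begin{lemma}\label{lem:variation}
Let $Z$ be a $2$-cycle of mass $A>0$ in a closed geodesic ball $K$, satisfying \eqref{eq:minimal}. Let $X$ be a smooth vector field on $M$ such that the flow $\phi_t$ of $-X$ maps $K$ into itself for $t\ge0$. Then
\[
\int\Div_ZX\,d\mu_Z\le\lambda\,h(A)\int|X^\perp|\,d\mu_Z .
\]
\end{lemma}

\begin{proof}
Put $\phi(s,x)=\phi_s(x)$. The chain $R_t=\phi_\#(\cur{0,t}\times Z)$ lies in $K$, and $Z+\partial R_t=(\phi_t)_\#Z$ by (C3). Let $e_1,e_2$ be an orthonormal basis of a tangent plane $P$ of $Z$. The Jacobian of $\phi_t$ on $P$ is $1-t\Div_PX+O(t^2)$, and that of $\phi$ on $\R\times P$ at time $s$ is $|X\wedge e_1\wedge e_2|+O(s)=|X^\perp|+O(s)$. The errors are uniform because $K$ is compact. The area formula (C3) gives
\begin{align*}
\bfM[Z+\partial R_t]&\le A-t\int\Div_ZX\,d\mu_Z+O(t^2),\\
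\bfM[R_t]&\le t\int|X^\perp|\,d\mu_Z+O(t^2).
\end{align*}
Insert these in \eqref{eq:minimal}, divide by $t$ and let $t\searrow0$, using that $f$ is increasing and $f'(A)=1/h(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\lambda<1$ and take $K$, $Q$ and $Z$ as in Lemma \ref{lem:existence}. Suppose that $A=\bfM[Z]>0$, and choose $p\in\spt Z\subset K$ for which \eqref{eq:willmore} holds. The flow of $-X_{p,\eps}$ moves each point along its geodesic segment to $p$, so it maps the convex set $K$ into itself. By Lemma \ref{lem:variation}, the inequality $ab-b^2\le a^2/4$ and \eqref{eq:model}, the field $X=X_{p,\eps}$ satisfies
\begin{align*}
\int\big(\Div_ZX-|X^\perp|^2\big)\,d\mu_Z
&\le\int\big(\lambda h(A)|X^\perp|-|X^\perp|^2\big)\,d\mu_Z\\
&\le\frac{\lambda^2}4\,h(A)^2A=\lambda^2(4\pi+\kappa A)
\end{align*}
for every $\eps>0$. This contradicts \eqref{eq:willmore}. Hence $Z=0$, that is $\partial Q=\Sigma$, and
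\[
\lambda\,\bfM[S]\le\lambda\,\bfM[Q]\le f(\bfM[\Sigma]).
\]
Now let $\lambda\nearrow1$.
\end{proof}

\section{The dual form of the Willmore estimate}\label{sec:willmore}

\begin{proof}[Proof of Proposition \ref{prop:willmore}]
By (C1), $\mu=\mu_Z$ has a density $\theta\ge1$ at almost every $p$. Fix such a point and write $u=u_p$, $X=X_{p,\eps}$. Since $\sn'=1+\kappa U$ and $\sn^2=2U+\kappa U^2$, Hessian comparison (G1) gives
\[
\nabla^2u\ge(1+\kappa u)\,g,\qquad|\nabla u|^2=2u+\kappa u^2 .
\]
On any $2$-plane $P$ we have $\Div_PX=(u+\eps)^{-1}\tr_P\nabla^2u-|X|^2+|X^\perp|^2$. Therefore
\begin{equation}\label{eq:pointwise}
\Div_PX-|X^\perp|^2\ge\frac{2+2\kappa u}{u+\eps}-\frac{2u+\kappa u^2}{(u+\eps)^2}
=\kappa+(2-\kappa\eps)\,\frac{\eps}{(u+\eps)^2}.
\end{equation}
As $U(r)\sim r^2/2$ for small $r$, we have $\mu(\{u<t\})/t\to2\pi\theta$ as $t\searrow0$. By Fubini's theorem and Fatou's lemma,
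\begin{align*}
\liminf_{\eps\to0}\int\frac{\eps\,d\mu}{(u+\eps)^2}
&=\liminf_{\eps\to0}\int_0^\infty\frac{\mu(\{u<\eps s\})}{\eps s}\,\frac{2s\,ds}{(1+s)^3}\\
&\ge2\pi\int_0^\infty\frac{2s\,ds}{(1+s)^3}=2\pi .
\end{align*}
Integrating \eqref{eq:pointwise} now gives \eqref{eq:willmore}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The case of equality}\label{sec:equality}

Steps 1 and 2 below locate $\Sigma$ by the Fubini argument of Lamm-Sch\"atzle \cite[Proposition 2.1]{LammSchaetzle}, as in \cite[\S6]{Schulze}. Triangle comparison then identifies the spanning ball.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Let $\rho$ be the radius of $B$. Write $\mu=\mu_\Sigma$, $\Gamma=\spt\Sigma$, $A=\bfM[\Sigma]=4\pi\sn^2(\rho)$ and $h=h(A)$.

\smallskip
{\bf Step 1: the mean curvature.} Let $R$ be any $3$-chain and $0<\lambda<1$. In \S\ref{sec:variation} we showed that the cycle $\Sigma+\partial R$ has a filling $Q$ with $\lambda\bfM[Q]\le f(\bfM[\Sigma+\partial R])$. Comparing $S$ with $Q-R$ and letting $\lambda\nearrow1$, we get
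\[
f(A)=\bfM[S]\le f(\bfM[\Sigma+\partial R])+\bfM[R].
\]
Thus $\Sigma$ satisfies \eqref{eq:minimal} with $\lambda=1$ in every large ball. Given a smooth field $X$, cut it off outside a neighbourhood of $\Gamma$ and apply Lemma \ref{lem:variation} to $\pm X$. This gives $|\int\Div_\Sigma X\,d\mu|\le h\int|X^\perp|\,d\mu$. By the Hahn-Banach theorem and $L^1$-$L^\infty$ duality, there is a measurable normal field $\bfH$ with $|\bfH|\le h$ such that $\int\Div_\Sigma X\,d\mu=-\int\langle\bfH,X\rangle\,d\mu$ for all smooth $X$. After completing the square, \eqref{eq:willmore} and \eqref{eq:model} say that for almost every $p$
\[
\limsup_{\eps\to0}\int\Big|X_{p,\eps}^\perp+\frac{\bfH}2\Big|^2d\mu\le\frac14\int\big(|\bfH|^2-h^2\big)\,d\mu\le0 .
\]
Hence $|\bfH|=h$ almost everywhere and, by Fatou's lemma,
\begin{equation}\label{eq:twopoint}
2\,(\nabla u_p(y))^\perp=-u_p(y)\,\bfH(y)
\end{equation}
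for $\mu\otimes\mu$-almost every $(p,y)$. Call $y\in\Gamma$ \emph{good} if the tangent plane $T_y\Sigma$ exists, $\bfH(y)$ is normal to it and has length $h$, and \eqref{eq:twopoint} holds for all $p\in\Gamma$. By Fubini's theorem and continuity in $p$, almost every $y$ is good. In particular, good points are dense in $\Gamma$.

\smallskip
{\bf Step 2: $\Sigma$ is a round sphere.} Let $y$ be good. We give $T_yM$ the model metric $\hat g=dr^2+\sn^2(r)\,d\omega^2$, with distance $\hat d$, and put $F=\exp_y$. By (G2), $F^*g\ge\hat g$ and $F$ does not decrease distances. Let $e=\bfH(y)/h$. The subspace $N=T_y\Sigma\oplus\R e$ is a totally geodesic copy of the $3$-dimensional model space. We identify $B$ with the $\hat d$-ball in $N$ of radius $\rho$ about $\rho e$, so that $0\in\partial B$.

Let $p=F(r\omega)\in\Gamma$ with $r>0$ and $|\omega|=1$. Then $\nabla u_p(y)=-\sn(r)\,\omega$, and \eqref{eq:twopoint} becomes
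\[
\sn(\rho)\sn(r)\,\omega^\perp=\sn'(\rho)\,U(r)\,e .
\]
So $\omega\in N$, and the law of cosines in the model space gives
\[
U\big(\hat d(r\omega,\rho e)\big)=U(\rho)+\sn'(\rho)\,U(r)-\sn(\rho)\sn(r)\langle\omega,e\rangle=U(\rho).
\]
Therefore $\Gamma\subset F(\partial B)$. By the constancy theorem (C4), $\Sigma=mF_\#\partial\cur{B}$ with $m\ne0$, and so $\Gamma=F(\partial B)$. Since $F^*g\ge\hat g$,
\[
A=|m|\,\ch^2(\Gamma)\ge\ch^2(\partial B)=A .
\]
It follows that $m=1$ for a suitable orientation of $B$, and that $F^*g=\hat g$ on the tangent planes of $\partial B$. Thus $F:\partial B\to\Gamma$ preserves the intrinsic distances $d_{\partial B}$ and $d_\Gamma$.

\smallskip
{\bf Step 3: $F$ preserves distances on $B$.} On the round sphere $\partial B$ we have $\hat d=c\circ d_{\partial B}$, where $c$ is a continuous function depending only on $\rho$ and $\kappa$. As $F$ preserves distances from the origin, Step 2 shows that $d(y,p)=c(d_\Gamma(y,p))$ for every good $y$ and every $p\in\Gamma$. By density this holds for all $y,p\in\Gamma$.

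Now fix one good point $y$, with its $F$, $N$ and $B$. For all $a,b\in\partial B$ we obtain $d(F(a),F(b))=\hat d(a,b)$. Hence $(0,a,b)$ is a comparison triangle for $(y,F(a),F(b))$, and (G2) gives
\[
d\big(F(sa),F(tb)\big)\le\hat d(sa,tb)\qquad\text{for }s,t\in[0,1].
\]
Every point of $B$ has the form $sa$ with $a\in\partial B$ and $s\in[0,1]$. Since $F$ does not decrease distances, it preserves them on $B$.

\smallskip
{\bf Step 4: $S$ is the ball.} We work in $(T_yM,\hat g)$. The chain $S'=(F^{-1})_\#S$ has boundary $\partial\cur{B}$, and $\bfM[S']\le\bfM[S]=\ch^3(B)$. If $\kappa>0$ let $D=N$, and if $\kappa=0$ let $D$ be any closed round $n$-ball containing $B$. In both cases the nearest point projection $\pi_D$ is $1$-Lipschitz, and its derivative has norm less than $1$ outside $D$. By (C4), $\cur{B}$ is the only filling of $\partial\cur{B}$ in $N$. Thus $(\pi_N\circ\pi_D)_\#S'=\cur{B}$, and as $\pi_N$ is $1$-Lipschitz,
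\[
\bfM[(\pi_D)_\#S']\ge\ch^3(B)\ge\bfM[S'].
\]
By the area formula this forces $\spt S'\subset D$. For $\kappa=0$ the intersection of all the admissible balls $D$ is $B$. So in both cases $\spt S'\subset N$, whence $S'=\cur{B}$ and $S=F_\#\cur{B}$.

Finally, $F|_B$ maps geodesics to geodesics. So $F(B)$ is totally geodesic, and $DF$ carries the second fundamental form of $\partial B$ in $N$ to that of $\Gamma$ in $M$. This gives the remaining assertions.
\end{proof}

\appendix
\section{}

\subsection{Chains}
The following facts are stated for Euclidean space in \cite{Federer}, and carry over to $M$ by an isometric embedding. For their versions mod $2$ see \cite{Fleming} and \cite[4.2.26]{Federer}, and for (C4) also \cite{DePauwHardt}. Theorem \ref{thm:main} uses only the first three.

\begin{itemize}
\item[(C1)] \emph{Rectifiability} \cite[3.2.19, 4.1.28]{Federer}. At $\mu_Z$-almost every $p$, a $2$-chain $Z$ has an approximate tangent plane, and the density $\lim_{r\to0}\mu_Z(B_r(p))/(\pi r^2)$ exists and is a positive integer.

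\item[(C2)] \emph{Federer-Fleming compactness} \cite[4.2.17]{Federer}. A sequence of $k$-chains in a closed geodesic ball $K$, with bounded masses and boundary masses, has a subsequence converging in the flat norm to a chain in $K$. Under flat convergence $\partial$ is continuous and mass is lower semicontinuous.

\item[(C3)] \emph{Area and homotopy formulas} \cite[4.1.9, 4.1.30]{Federer}. A locally Lipschitz map $\psi$ takes a chain $Z$ to a chain $\psi_\#Z$, with $\partial\psi_\#Z=\psi_\#\partial Z$ and $\bfM[\psi_\#Z]\le\int J_Z\psi\,d\mu_Z$. Here $J_Z\psi$ is the Jacobian along the tangent planes of $Z$. For a cycle $Z$ and a smooth homotopy $\phi$,
\[
\partial\phi_\#(\cur{0,t}\times Z)=(\phi_t)_\#Z-(\phi_0)_\#Z .
\]

\item[(C4)] \emph{Constancy} \cite[4.1.31]{Federer}. A $k$-cycle supported in a connected, oriented, properly embedded smooth $k$-manifold $L$ without boundary is an integer multiple of $\cur{L}$. It vanishes if $L$ is not compact.
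\end{itemize}

\subsection{Comparison geometry}
Let $(M,g)\in\CH(n,-\kappa)$. For the following see \cite[Chapter 6]{Petersen} and \cite[II.1A.6, II.4.1]{BH}. Theorem \ref{thm:main} uses only (G1).

\begin{itemize}
\item[(G1)] Each map $\exp_p$ is a diffeomorphism, and closed geodesic balls are compact and convex. Away from $p$, the function $r=d(p,\cdot)$ satisfies
\[
\nabla^2r\ge\frac{\sn'(r)}{\sn(r)}\,(g-dr\otimes dr).
\]

\item[(G2)] In polar coordinates on $T_pM$ one has $\exp_p^*g\ge dr^2+\sn^2(r)\,d\omega^2$, so $\exp_p^{-1}$ is $1$-Lipschitz as a map to the model space. Two points on a geodesic triangle in $M$ are no further apart than the corresponding points on a triangle with the same side lengths in the model space.
\end{itemize}

\end{document}
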